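\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\title[Punctured torus bundles with tunnel number one]{A short computation of the character varieties of punctured torus bundles with tunnel number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57K32, 14M35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baker and Petersen on the $\SL_2(\C)$ character varieties of the hyperbolic once-punctured torus bundles with tunnel number one. It finds every component containing an irreducible character, a hyperelliptic model for the unique canonical component, and the genus of that component. The defining equations appear as the three coefficients of one Cayley--Hamilton identity, and the branch points are controlled by differentiating $\sin\theta-\sin k\theta$.
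\end{abstract}

\maketitle

\section{Introduction}

The characters of the $\SL_2(\C)$ representations of a finitely generated group form an affine algebraic set, its character variety. Since the work of Culler and Shalen \cite{CS} this set has been a basic tool in $3$--manifold topology. For a hyperbolic $3$--manifold of finite volume, a component through the character of a discrete faithful representation is called \emph{canonical}. With one cusp such a component is a curve, and one can ask for its genus. Answering this for an infinite family of manifolds usually takes a long calculation; see for example \cite{MPL} on the double twist knots.

Baker and Petersen \cite{BP} answered it for the once-punctured torus bundles with tunnel number one. These form a family $M_n$, $n\in\Z$, whose hyperbolic members are those with $|n|>2$. In this article we give a short proof of their main theorem \cite[Theorem~5.1]{BP}.

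\begin{mainthm}[Baker--Petersen]
Let $|n|>2$. The $\SL_2(\C)$ character variety of $M_n$ has exactly one canonical component. This component is birational to the curve $w^2=-\hat h_n(y)\hat\ell_n(y)$.
\begin{enumerate}
\item For $n\not\equiv2\pmod 4$ its genus is $\lfloor\frac12|n-1|-1\rfloor$, and no other component contains an irreducible character.
\item For $n\equiv2\pmod 4$ its genus is $\lfloor\frac12|n-1|-2\rfloor$, and exactly one other component contains an irreducible character. That component is isomorphic to $\C$.
\end{enumerate}
\end{mainthm}

The polynomials $\hat h_n$ and $\hat\ell_n$ are recalled in Definition~\ref{def:hl}.

The idea is to write the relation of $\pi_1(M_n)$ as
\[ \alpha\beta^{-n}\alpha=\beta\alpha^2\beta . \]
Each side now has the shape $GHG$, and $GHG=\tr(GH)\,G-H^{-1}$ in $\SL_2(\C)$. So when $\alpha,\beta$ are replaced by matrices $A,B$, the relation becomes a linear relation among $I$, $A$ and $B$. For an irreducible pair its three coefficients must vanish, and these are the equations of the character variety. To decompose their solution set we need only the multiplicities of the roots of one polynomial.

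The presentation of the group, the three equations, and the observation that one of them is redundant where $\tr A\neq0$ are all due to Baker and Petersen. We reprove them and use no result of \cite{BP}. In that paper the equations are reached by putting $A$ and $B$ in normal form, multiplying out the relation entry by entry, converting to traces, and changing generators of the resulting ideal. The solution set is then analyzed through the roots and common factors of four auxiliary families of polynomials (see also \cite{TrY}, where one of the statements on common factors is corrected). Here Lemma~\ref{lem:identity} replaces the first stage, and Lemma~\ref{lem:roots} with a limit replaces the second.

There are several related approaches. Tillmann and Yao \cite{TiY} study once-punctured torus bundles by restricting characters to the fiber and analyzing a branched covering; among their examples are the $M_n$ with $n\geq3$ odd. Tran \cite{Tran} uses trace identities to find equations for two-generator groups with a palindromic relator. Cavicchioli and Spaggiari \cite{CaS} use palindromic presentations to compute character varieties in work related to \cite{BP}; we have seen only the abstract of that paper, so we do not compare details. Chen \cite{Chen} treats pretzel knots using Cayley--Hamilton and linear independence of matrices. Thus the use of palindromes and of Cayley--Hamilton is not new. Our contribution is the short route from them to the whole theorem, for both signs and both parities of $n$ at once.

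\subsection{Organization}
Section~\ref{sec:bundles} derives the presentation of $\pi_1(M_n)$, and Section~\ref{sec:background} states the classical facts about characters that we use. Section~\ref{sec:fib} proves the lemma on roots. In Section~\ref{sec:calc} we find the equations, solve them, and deduce the theorem.

\section{The Bundles and Their Fundamental Groups}\label{sec:bundles}

Let $T$ be the once-punctured torus, with $\pi_1(T)$ free on $\beta$ and $\gamma$. The Dehn twists $\tau_b$ and $\tau_c$ about the corresponding curves act by $(\beta,\gamma)\mapsto(\beta,\gamma\beta^{-1})$ and $(\beta,\gamma)\mapsto(\beta\gamma,\gamma)$, respectively.

\begin{definition}
Let $M_n$ be the mapping torus of $\tau_c\tau_b^{n+2}$, and let $\Gamma_n=\pi_1(M_n)$.
\end{definition}

Up to homeomorphism these are the once-punctured torus bundles with tunnel number one \cite{BJK}. The monodromy sends $\beta\mapsto\beta\gamma$ and $\gamma\mapsto\gamma(\beta\gamma)^{-n-2}$, so it has trace $-n$ on $H_1(T)$. By a theorem of Thurston (see \cite{Gu} for a proof), a once-punctured torus bundle is hyperbolic of finite volume when this trace has absolute value greater than $2$. The holonomy lifts to $\SL_2(\C)$ \cite[Proposition~3.1.1]{CS}. Hence $\Gamma_n$ has a discrete faithful representation in $\SL_2(\C)$ when $|n|>2$.

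\begin{lemma}\label{lem:group}
We have $\Gamma_n=\langle\alpha,\beta : \alpha\beta^{-n}\alpha=\beta\alpha^2\beta\rangle$, and $\alpha$ has infinite order.
\end{lemma}

\begin{proof}
The group of the mapping torus is generated by $\beta,\gamma,\mu$, with relations
\[ \mu\beta\mu^{-1}=\beta\gamma,\qquad \mu\gamma\mu^{-1}=\gamma(\beta\gamma)^{-n-2}. \]
Given the first relation, the second is equivalent to $\mu\gamma=\gamma\mu\beta^{-n-2}$. Put $\mu=\beta\alpha$. The first relation becomes $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$, which eliminates $\gamma$. The second becomes $\beta\alpha^2\beta\alpha^{-1}\beta^{-1}=\alpha\beta^{-n-1}$, and multiplying on the right by $\beta\alpha$ gives the stated relation. Finally, $\alpha\mapsto1$, $\beta\mapsto0$ defines a homomorphism $\Gamma_n\to\Z$.
\end{proof}

\section{Background on Character Varieties}\label{sec:background}

For $A,B\in\SL_2(\C)$ write
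\[ x=\tr A,\qquad y=\tr B,\qquad z=\tr AB . \]
We use the following classical facts; see \cite[\S2]{Go}. Every point of $\C^3$ is the triple $(x,y,z)$ of some pair $A,B$. The trace of any word in $A,B$ is a polynomial in $x,y,z$. The pair is \emph{reducible}, meaning that it has a common eigenvector, if and only if
\begin{equation}\label{eq:red}
x^2+y^2+z^2-xyz=4 .
\end{equation}

The \emph{character variety} $\tilde X(\Gamma_n)\subset\C^3$ is the set of triples of the pairs $A=\rho(\alpha)$, $B=\rho(\beta)$, as $\rho$ runs over the representations $\Gamma_n\to\SL_2(\C)$. It is Zariski closed \cite[\S1.4]{CS}. The reducible characters form the closed subset $\tilde X_{red}(\Gamma_n)$ cut out by \eqref{eq:red}.

\section{A Lemma on Fibonacci Polynomials}\label{sec:fib}

\begin{definition}
As in \cite{BP}, define $f_k\in\Z[y]$ for all $k\in\Z$ by $f_0=0$, $f_1=1$ and $f_{k-1}+f_{k+1}=yf_k$.
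\end{definition}

These are rescaled Chebyshev polynomials. By induction $f_{-k}=-f_k$, the degree of $f_k$ is $|k|-1$ for $k\neq0$, and
\begin{equation}\label{eq:cheb}
f_k(2\cos\theta)\sin\theta=\sin k\theta\quad(\theta\in\C),\qquad f_k^2-f_{k-1}f_{k+1}=1 .
\end{equation}
If $B\in\SL_2(\C)$ has trace $y$, then $B+B^{-1}=yI$ by Cayley--Hamilton, and induction gives
\begin{equation}\label{eq:powers}
B^k=f_k(y)B-f_{k-1}(y)I,\qquad B^{-k}=f_{k+1}(y)I-f_k(y)B .
\end{equation}

\begin{definition}\label{def:hl}
Let $P=1-f_{n-1}$, and let
\[
(h_n,\ell_n)=\begin{cases}
(f_{m-1},\ f_{m+1}-f_{m-1}) & \text{if } n=2m,\\
(f_m+f_{m-1},\ f_{m+1}-f_m) & \text{if } n=2m+1.
\end{cases}
\]
Put $e=1$ if $n\equiv2\pmod4$ and $e=0$ otherwise. Set $\hat h_n=h_n/y^e$ and $\hat\ell_n=\ell_n/y^e$. These are polynomials, because $f_k(0)=0$ for even $k$.
\end{definition}

Only the product of $h_n$ and $\ell_n$ will matter. At $y=2\cos\theta$ with $0<\theta<\pi$, the pair $(h_n,\ell_n)$ equals
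\[
\Big(\frac{\sin(m-1)\theta}{\sin\theta},\ 2\cos m\theta\Big)
\quad\text{or}\quad
\Big(\frac{\sin(m-\frac12)\theta}{\sin\frac12\theta},\ \frac{\cos(m+\frac12)\theta}{\cos\frac12\theta}\Big),
\]
according as $n$ is even or odd. In both cases
\[ h_n\ell_n\sin\theta=2\sin\tfrac{(n-2)\theta}2\,\cos\tfrac{n\theta}2=\sin(n-1)\theta-\sin\theta . \]
Therefore
\begin{equation}\label{eq:PR}
P=y^{2e}R,\qquad\text{where } R=-\hat h_n\hat\ell_n .
\end{equation}

\begin{lemma}\label{lem:roots}
Let $|n|>2$. Every nonzero root of $P$ is simple, and $P$ vanishes to order exactly $2e$ at $0$. Hence $R$ has no repeated root, and $\deg R=|n-1|-1-2e\geq1$.
\end{lemma}

\begin{proof}
Put $k=n-1$, so that $k^2>1$. By \eqref{eq:cheb},
\[ P(2\cos\theta)\sin\theta=\sin\theta-\sin k\theta . \]
Suppose that $2\cos\theta_0$ is a multiple root of $P$, where $\theta_0\in\C$. The left side and its derivative vanish at $\theta_0$, so $\sin k\theta_0=\sin\theta_0$ and $k\cos k\theta_0=\cos\theta_0$. Then
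\[ \cos^2\theta_0=k^2\cos^2k\theta_0=k^2\cos^2\theta_0 , \]
so the root is $0$.

Next, $P(0)=1-\sin(k\pi/2)$ vanishes exactly when $k\equiv1\pmod4$, that is, when $e=1$. In that case the substitution $\theta=\frac\pi2-t$ gives $P(2\sin t)\cos t=\cos t-\cos kt$. This vanishes to order exactly two at $t=0$, since $k^2\neq1$.

The claims about $R$ now follow from \eqref{eq:PR}. Its degree is positive because $|n-1|\geq2$, and $|n-1|\geq5$ when $e=1$.
\end{proof}

\section{Computing the Character Variety}\label{sec:calc}

In this section we prove the theorem of the introduction. In the notation above it reads as follows.

\begin{thm}[Baker--Petersen]\label{thm:main}
Let $|n|>2$. Then $\tilde X(\Gamma_n)$ has exactly one canonical component $D$. It is birational to the curve $w^2=-\hat h_n(y)\hat\ell_n(y)$ and has genus $\lfloor\frac12|n-1|-1-e\rfloor$. The components of $\tilde X(\Gamma_n)$ containing an irreducible character are precisely $D$ and, when $n\equiv2\pmod4$, the additional line $L=\{(0,0,z):z\in\C\}$.
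\end{thm}

From now on $|n|>2$, and $f_k$ means $f_k(y)$.

\subsection{The Equations}

\begin{definition}
Let $Q=y-f_n$, and let $V\subset\C^3$ be the common zero set of
\[ \varphi_1=x^2-P(y),\qquad \varphi_2=xz-Q(y),\qquad \varphi_3=x(f_{n+1}-1)-zf_n . \]
\end{definition}

\begin{lemma}\label{lem:identity}
For all $A,B\in\SL_2(\C)$,
\begin{equation}\label{eq:key}
AB^{-n}A-BA^2B=\varphi_1I-\varphi_2B+\varphi_3A .
\end{equation}
Consequently $\tilde X(\Gamma_n)=\tilde X_{red}(\Gamma_n)\cup V$.
\end{lemma}

\begin{proof}
For $G,H\in\SL_2(\C)$, multiplying $GH+(GH)^{-1}=\tr(GH)I$ on the right by $G$ gives $GHG=\tr(GH)G-H^{-1}$. Together with \eqref{eq:powers} this yields
\begin{align*}
AB^{-n}A&=\tr(AB^{-n})A-B^n=(xf_{n+1}-zf_n)A-f_nB+f_{n-1}I,\\
BA^2B&=\tr(BA^2)B-A^{-2}=(xz-y)B+xA-(x^2-1)I .
\end{align*}
Subtracting gives \eqref{eq:key}.

Each point of $V$ is the triple of some pair $A,B$, and by \eqref{eq:key} that pair satisfies the relation of Lemma~\ref{lem:group}. So $V\subset\tilde X(\Gamma_n)$. Conversely, let $A,B$ come from an irreducible representation of $\Gamma_n$. They do not commute, since commuting matrices share an eigenvector. Hence $I,A,B$ are linearly independent, and \eqref{eq:key} forces $\varphi_1=\varphi_2=\varphi_3=0$.
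\end{proof}

\subsection{Their Solutions}

\begin{prop}\label{prop:V}
The Zariski closure $D$ of $U=V\cap\{x\neq0\}$ is an irreducible curve birational to $w^2=R(y)$. Moreover $V=D$ if $e=0$, and $V=D\cup L$ if $e=1$.
\end{prop}

\begin{proof}
The recursion and the second identity in \eqref{eq:cheb} give $(f_{n+1}-1)P=f_nQ$, and therefore $x\varphi_3=(f_{n+1}-1)\varphi_1-f_n\varphi_2$. So the third equation is redundant where $x\neq0$, and
\[ U=\big\{\big(x,\,y,\,Q(y)/x\big) : x^2=P(y)\neq0\big\}. \]
By \eqref{eq:PR}, the substitution $x=y^ew$ identifies $U$ with the nonempty open subset $y^ew\neq0$ of the curve $w^2=R(y)$. That curve is irreducible, because $R$ is not a square by Lemma~\ref{lem:roots}. This proves the first claim.

It remains to place the points of $V$ with $x=0$. These are the points $(0,y_0,z_0)$ satisfying
\[ P(y_0)=0,\qquad Q(y_0)=0,\qquad y_0z_0=0, \]
where we used $f_n(y_0)=y_0$ to simplify $\varphi_3$.

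Suppose $y_0=0$. Then $e=1$ by Lemma~\ref{lem:roots}, and the point lies on $L$. Conversely, if $e=1$ then $P(0)=0$, and $Q(0)=0$ because $n$ is even, so $L\subset V$.

Suppose $y_0\neq0$. Then $z_0=0$. Also $y_0$ is a root of $Q$ and, by Lemma~\ref{lem:roots}, a simple root of $P$. So as $y\to y_0$, the points of $U$ over $y$ satisfy $x^2=P\to0$ and $z^2=Q^2/P\to0$. Hence $(0,y_0,0)\in D$.
\end{proof}

\subsection{The Canonical Component and Its Genus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:identity} and Proposition~\ref{prop:V}, $\tilde X(\Gamma_n)$ is the union of the closed set $\tilde X_{red}(\Gamma_n)$, the irreducible curve $D$ and, when $e=1$, the line $L\neq D$.

Let $\rho_0$ be any discrete faithful representation of $\Gamma_n$. It is irreducible, since $\Gamma_n$ contains the free group $\pi_1(T)$ and groups of triangular matrices are solvable. It also has $x\neq0$, since otherwise $\rho_0(\alpha)^2=-I$, whereas $\alpha$ has infinite order. So its character lies on $D$, and on neither $\tilde X_{red}(\Gamma_n)$ nor $L$.

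Such a $\rho_0$ exists, so $D\not\subset\tilde X_{red}(\Gamma_n)$. Also $L\not\subset\tilde X_{red}(\Gamma_n)$, because \eqref{eq:red} reads $z^2=4$ on $L$. Thus $D$ and, when $e=1$, $L$ are precisely the components containing an irreducible character, and $D$ is the only canonical component.

Finally, $R$ has $d=|n-1|-1-2e$ roots, all simple. The smooth projective model of $w^2=R(y)$ is a double cover of $\mathbb P^1$ branched at these roots, and also at $\infty$ when $d$ is odd. By the Riemann--Hurwitz formula its genus is
\[ \big\lfloor\tfrac12(d-1)\big\rfloor=\big\lfloor\tfrac12|n-1|-1-e\big\rfloor . \qedhere \]
\end{proof}

\begin{remark}
For the figure eight knot exterior $M_{-3}$ the canonical component is birational to the elliptic curve $w^2=y^3-2y+1$. For $M_6$ we have $P=y^2(3-y^2)$. Here the canonical component is birational to the conic $w^2=3-y^2$, and the line $L$ lies over the double root of $P$.
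\end{remark}

\end{document}
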